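\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\aU}{\mathcal{U}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremun}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
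\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Steenrod Structures and Grothendieck Rings]{Steenrod Structures on Categorified Quantum $\mathfrak{sl}(2)$ and their Grothendieck Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova and Cooper showed that the categorification of the positive half of
quantum $\mathfrak{sl}(2)$ can be enriched in modules over the Steenrod algebra.
We classify such enrichments and determine, with complex coefficients, the rings
which they categorify over the primitive Margolis differentials. We also decide
the Beliakova--Cooper conjecture for every finite sub-Hopf algebra of the
Steenrod algebra.
\end{abstract}

\maketitle

\section{Introduction}

The categorification $\aU^+$ of the positive half $U^+$ of quantum
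$\mathfrak{sl}(2)$ is built from the nilHecke algebras $\NH_n$ \cite{KL,Rou}.
These algebras act on the cohomology of classifying spaces, so over $\FF_p$ they
inherit operations from topology. The main theorem of Beliakova and Cooper
\cite{BC} states that $\aU^+$ can be enriched in modules over the algebra
$\aA_p$ of Steenrod reduced powers.

For each finite sub-Hopf algebra $\aA\subset\aA_p$, such an enrichment produces
a monoidal triangulated category of compact modules,
$$\aU^{c+}_{\aA}=\bigoplus_{n\ge0}\aD^c(\NH_n,\aA).$$
Its Grothendieck ring is an algebra over
$\OO_\aA=\ZZ[t^{\pm1}]/(\dim_t\aA)$, where $t=q^2$. For their enrichment, the
\emph{standard} one, Beliakova and Cooper conjectured that
\begin{equation}\label{conjeq}
K_0(\aU^{c+}_\aA)\cong U^+\otimes\OO_\aA,
\end{equation}
and that non-isomorphic algebras $\aA$ give inequivalent categories
\cite[\S5]{BC}.

The purpose of this paper is to find all of the enrichments and to identify what
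they categorify. The first result sharpens the existence theorem of \cite{BC} to
a classification.

\begin{theoremun}
The enrichments of $\aU^+$ over $\aA_p$ in which the polynomial generator obeys
the Steenrod axioms are parametrized by a free $\ZZ_p$-module of rank
$\lfloor p/2\rfloor$. The standard enrichment corresponds to zero.
\end{theoremun}

The smallest non-trivial sub-Hopf algebras are generated by a single Margolis
differential $d_s$. They categorify a ring much larger than $U^+$.

\begin{theoremun}
Let $\aA$ be generated by $d_s$, let $Q=p^s>2$ and let $\zeta$ be a primitive
$p$th root of unity. For the standard enrichment there is a ring isomorphism
$$K_0(\aU^{c+}_\aA)\otimes_{t=\zeta}\CC\;\cong\;
\Big(\CC[X_v:v\in\FF_Q]\big/(X_v^p-X_{v'}^p : v,v'\in\FF_Q)\Big)^{\Gamma},$$
where $\Gamma=\FF_Q^\times\rtimes\Gal(\FF_Q/\FF_p)$. The generator $E$ of $U^+$
corresponds to $(1-\zeta)^{-1}\sum_v X_v$.
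\end{theoremun}

Theorem \ref{margolisthm} gives the corresponding ring for every enrichment and
at every root of $\dim_t\aA$. For general $\aA$ we settle the conjecture.

\begin{theoremun}
Let $\aA\ne\FF_p$. An isomorphism \eqref{conjeq} of weight graded
$\OO_\aA$-modules exists if and only if $p=2$ and $\aA$ is generated by $P^1$.
Distinct algebras $\aA$ give inequivalent monoidal triangulated categories.
\end{theoremun}

Cohomology operations on nilHecke algebras and their modules were also studied
by Kitchloo \cite{Ki}, and Grlj and Lauda constructed related actions of the
positive Witt algebra \cite{GL}. The Grothendieck groups of $p$-differential
nilHecke algebras were computed by Khovanov and Qi for the differential
$x\mapsto x^2$ with twisting parameter $\pm1$ \cite{KQ}. Such computations rest
on positivity conditions on the grading, as in \cite{EQ}. Qi has recently shown
that some condition is needed, by constructing compact modules over
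$k[x,y]/(x^2,y^2)$ whose classes are not multiples of the free module
\cite{Qi2}. Our differentials have large degree and the method is different.
We show that the trivial module is a summand of a finite cell module, and then
localize to fixed points in the manner of Thomason \cite{Th1}.

Two things are not determined here. For a general $\aA$ we do not compute the
Grothendieck group beyond weight one. For the Margolis differentials we do not
compute its torsion subgroup beyond weight one.

Section \ref{steenrodsec} collects facts about the Steenrod algebra, and Section
\ref{nilheckesec} contains the classification. In Section \ref{stablesec} the
derived categories are described in terms of symmetric polynomials. The results
on Grothendieck groups are stated in Section \ref{grothsec}, and the proofs are
gathered in Section \ref{proofsec}.

\section{Steenrod algebras}\label{steenrodsec}

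In this section we fix notation and recall standard material from
\cite{Mi,Ma}. The algebra $\aA_p$ is generated by the reduced powers $P^j$, with
$P^j=\mathrm{Sq}^{2j}$ when $p=2$. We write $\hat P=\sum_jP^j$.

All degrees are halved, so that $|x|=1$ in
$H^*(\CC P^\infty;\FF_p)=\FF_p[x]$ and $|P^j|=j(p-1)$. The functor $\{1\}$
raises degrees by one and acts on Grothendieck groups as $t$. In the grading of
\cite{BC} each category is a product of two copies of ours, and its Grothendieck
group is obtained by adjoining $q=t^{1/2}$.

\subsection{Margolis Differentials and Sub-Hopf Algebras}

The dual of $\aA_p$ is $\FF_p[\xi_1,\xi_2,\dots]$, with $|\xi_i|=p^i-1$,
$\xi_0=1$ and $\Delta\xi_n=\sum_{i+j=n}\xi_i^{p^j}\otimes\xi_j$. It coacts on
$\FF_p[x]$ by $x\mapsto\sum_ix^{p^i}\otimes\xi_i$.

The Margolis differential $d_s$, $s\ge1$, is dual to $\xi_s$. These elements are
primitive, they commute, and
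$$d_s^p=0,\qquad d_sx=x^{p^s}.$$
We set $\aM_s=\FF_p[d_s]/(d_s^p)$. Together the $d_s$ generate a normal sub-Hopf
algebra. The quotient is isomorphic to $\aA_p$ by the map which sends $P^{pj}$
to $P^j$ and the other reduced powers to zero.

Every finite sub-Hopf algebra $\aA$ is dual to a quotient
$\FF_p[\xi_1,\xi_2,\dots]/(\xi_i^{p^{n_i}})$ with almost all $n_i=0$ \cite{AM}.
Therefore
\begin{equation}\label{dimeq}
\dim_t\aA=\prod_i\frac{1-t^{p^{n_i}(p^i-1)}}{1-t^{p^i-1}},
\end{equation}
and $d_s\in\aA$ if and only if $n_s>0$. The \emph{height} of $\aA$ is
$h=\max n_i$. If $n_s$ is the only non-zero term, then the coproduct of
$\xi_{2s}$ shows that $n_s\le s$. In particular, a non-trivial $\aA\neq\aM_1$
contains some $d_s$ with $s\ge2$. We often use the condition
\begin{equation}\tag{$*$}
p\text{ is odd, or }P^1\notin\aA.
\end{equation}

\subsection{Thom Modules}

Let $\aP_n=\FF_p[x_1,\dots,x_n]$ with its usual $\aA_p$ action, and let $\Sym_n$
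be its subalgebra of symmetric polynomials. A \emph{Thom module} is a graded
$\aP_n$ module with a compatible $\aA_p$ action which is free on one generator
$u$ of degree zero. It is determined by its \emph{class}, the power series $c$
with $\hat Pu=cu$. Classes multiply under tensor products.

For a non-zero linear form $\ell$ the ideal $(\ell)$, shifted down by one, is a
Thom module of class $1+\ell^{p-1}$. Every $p$-adic power of this series is also
a class, since each Adem relation involves only finitely many coefficients. Let
$\PP$ be the set of non-zero linear forms in $x_1,x_2$ up to scalars.

\begin{lemma}\label{thomlemma}
The class of a Thom module over $\aP_2$ is
$\prod_{\ell\in\PP}(1+\ell^{p-1})^{a(\ell)}$ for a unique function
$a:\PP\to\ZZ_p$.
\end{lemma}

This belongs to the theory of Thom modules developed in \cite{Ha,BSS}, and no
novelty is claimed for it. Section \ref{thomproof} contains a proof.

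\section{Steenrod Structures on nilHecke Algebras}\label{nilheckesec}

In this section we classify the enrichments of $\aU^+$. Recall that $\NH_n$ is
the algebra $\End_{\Sym_n}(\aP_n)$. It is generated by the $x_i$ and the divided
differences $\delta_i$, and it is free over $\aP_n$ on the elements $\delta_w$,
where $w$ is a permutation. The element $\sigma_i=1-(x_i-x_{i+1})\delta_i$ acts
as the transposition $(i,i+1)$. We abbreviate $\sigma=\sigma_1$.

\begin{definition}
A \emph{Steenrod structure} on $\aU^+$ is a graded $\aA_p$ module algebra
structure on each $\NH_n$, such that the inclusions
$\NH_n\otimes\NH_{n'}\to\NH_{n+n'}$ are $\aA_p$ linear and $\hat Px=x+x^p$ in
$\NH_1$.
\end{definition}

The regraded action of \cite[\S6]{BC}, in which $P^1x=-x^2$ for odd $p$, is not
of this kind and is not considered here.

\begin{theorem}\label{classthm}
Steenrod structures on $\aU^+$ correspond bijectively to the functions
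$a:\PP\to\ZZ_p$ with $a(\sigma\ell)=-a(\ell)$, by the rule
$$\hat P\sigma=\prod_{\ell\in\PP}(1+\ell^{p-1})^{a(\ell)}\cdot\sigma.$$
These functions form a free $\ZZ_p$-module of rank $\lfloor p/2\rfloor$.
Different functions give non-isomorphic structures, and $a=0$ gives the
standard one.
\end{theorem}

The proof is in Section \ref{classproof}. The structures are constructed as
follows. Choose $b:\PP\to\ZZ_p$ with $a(\ell)=b(\sigma\ell)-b(\ell)$, taking
$b=0$ for the standard structure, and put
$$C(x_1,x_2)=\prod_{\ell\in\PP}(1+\ell^{p-1})^{b(\ell)}.$$
Let $L_n$ be the Thom module over $\aP_n$ of class $\prod_{i<j}C(x_i,x_j)$. The
defining relations of $\NH_n$ are invariant under reversal of words, so the
operators $x_i$ and $\delta_i$ also define a right action on $L_n\cong\aP_n$.
This identifies $\NH_n^{op}$ with the $\aA_p$ module algebra
$\End_{\Sym_n}(L_n)$.

The functions supported on $\{x_1,x_2\}$ give the twists by monomials which are
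familiar from \cite{KQ,BC}. When $p\ge5$ there are others.

\section{Stable Module Categories}\label{stablesec}

In this section the categories $\aD^c(\NH_n,\aA)$ of \cite{Kh,Qi1} are placed
inside singularity categories, where they are easier to study.

\subsection{Singularity Categories}

Let $k$ be a finite field of characteristic $p$ and $H$ a finite dimensional
connected graded cocommutative Hopf algebra over $k$. Let $A$ be a graded $H$
module algebra which is a polynomial ring on finitely many generators of
positive degree. A \emph{module} is a graded module over the smash product
$A\#H$.

Let $\aS(A)$ be the bounded derived category of finitely generated modules,
divided by the perfect complexes. The modules which are projective over $A$ form
a Frobenius category, and $A$ has finite global dimension. Hence $\aS(A)$ is
equivalent to the stable category of those modules which are finitely generated
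and projective over $A$ \cite{Bu,KV}. It follows that $\aS(A)$ is a full
subcategory of the homotopy category of \cite{Kh}. It is idempotent complete by
the Krull--Schmidt theorem. It is also a full subcategory of the category
$\widetilde\aS(A)$ defined in the same way without finite generation. Modules of
the form $H\otimes V$ vanish in these categories.

We write $\inp{V}$ for the thick subcategory generated by the grading shifts of
$V$. The subcategory
$$\aS_0(A)=\inp{k}\subset\aS(A)$$
contains all finite dimensional modules, and it is an ideal for the derived
tensor product over $A$. External tensor products $\boxtimes$ and restriction to
sub-Hopf algebras are defined on all of these categories.

A homomorphism $\phi:A\to A'$ of module algebras gives a restriction functor
$\phi_*$ and a derived extension functor $\phi^*$ between the categories
$\widetilde\aS$. They satisfy the projection formula. The functor $\phi^*$
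preserves $\aS$, and $\phi_*$ preserves $\aS_0$ because $\phi_*k=k$. If $\phi$
is finite then both functors preserve both subcategories.

\begin{lemma}\label{linelemma}
Let $B=k[w]$ with $|w|=m$, and suppose that $w^e$ is the least positive power of
$w$ which is $H$ invariant. Put $\lambda=[B]$, $\kappa=[k]$ and
$\eta=\kappa-(1-t^m)\lambda$.
\begin{enumerate}
\item The category $\aS(B)$ is generated by the shifts of $B$ and $k$, and
$$K_0(\aS(B))=\frac{\ZZ[t^{\pm1}]}{(\dim_tH)}\,\lambda\ \oplus\
\frac{\ZZ[t^{\pm1}]}{(1+t^m+\dots+t^{m(e-1)})}\,\eta .$$
\item If $H=k\otimes\aM_s$ and $B=k[\eps^m]$, where $m$ divides $p^s-1$ and
$d_s\eps=\eps^{p^s}$, then $\aS(B)=\aS_0(B)$.
\end{enumerate}
\end{lemma}

See Section \ref{lineproof} for the argument.

\subsection{The Derived Categories}

Fix $\aA$ and a Steenrod structure, and write $\aD_n=\aD^c(\NH_n,\aA)$. Let $J$
be the free rank one module over $\Sym_n\otimes\Sym_{n'}$ whose generator has
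class $\prod_{i\le n<j}C(x_i,x_j)$.

\begin{proposition}\label{moritaprop}
The functor $L_n\otimes_{\NH_n}-$ identifies $\aD_n$ with
$\inp{L_n}\subset\aS(\Sym_n)$. The induction product becomes
$$V*V'=J\otimes_{\Sym_n\otimes\Sym_{n'}}(V\boxtimes V'),$$
restricted to $\Sym_{n+n'}$.
\end{proposition}

\begin{proof}
The compact objects form the thick subcategory generated by the shifts of
$\NH_n$, and morphisms out of these generators agree in the homotopy and derived
categories \cite[\S\S6--7]{Qi1}. The functor is a Morita equivalence which
commutes with tensoring by $\aA$ modules, so it identifies the homotopy
categories. It sends $\NH_n$ to $L_n$. The first claim follows because
$\aS(\Sym_n)$ is idempotent complete. The second follows from the isomorphism
$L_{n+n'}\cong J\otimes_{\Sym_n\otimes\Sym_{n'}}(L_n\boxtimes L_{n'})$ of right
modules over $\NH_n\otimes\NH_{n'}$.
\end{proof}

The next proposition is the source of the unexpected classes in $K_0$.

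\begin{proposition}\label{genprop}
Suppose that $\aA$ satisfies $(*)$. Then, for every Steenrod structure,
$$\aD_1=\aS(\FF_p[x])\qquad\text{and}\qquad
\aD_n=\inp{\aP_n}\supset\aS_0(\Sym_n).$$
If moreover $\aA=\aM_s$ then $\aD_n=\aS_0(\Sym_n)$.
\end{proposition}

This is proved in Section \ref{genproof}.

\section{Grothendieck Groups}\label{grothsec}

In this section we state what the enrichments categorify. We write
$E=[\NH_1]$, so that $E^n=[\NH_n]$.

\subsection{Weight One}

\begin{theorem}\label{onethm}
If $\aA$ has height $h$ and satisfies $(*)$ then
$$K_0(\aD_1)\cong\OO_\aA\ \oplus\ \ZZ[t]/(1+t+\dots+t^{p^h-1}).$$
\end{theorem}

\begin{proof}
The power $x^{p^j}$ is invariant exactly when $j\ge h$, and the invariant powers
of $x$ are the powers of the least one. So $e=p^h$ in Lemma \ref{linelemma},
which applies by Proposition \ref{genprop}.
\end{proof}

\begin{example}
For $p=3$ and $\aA=\aM_1$ the group $K_0(\aD_1)$ has rank $6$, while $\OO_\aA$
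has rank $4$.
\end{example}

\subsection{Margolis Differentials}\label{margolissec}

Let $\aA=\aM_s$, $Q=p^s>2$ and $N=Q-1$. The roots $\zeta$ of
$\dim_t\aA=(1-t^{pN})/(1-t^N)$ are simple, so $K_0\otimes\CC$ is the product of
the specializations $K_0\otimes_{t=\zeta}\CC$. Fix a root $\zeta$. Its order is
$M=pm$ for some $m$ dividing $N$. Let $\mu\subset\FF_Q^\times$ be the subgroup
of order $m$.

A \emph{divisor} is a $\mu$ invariant function $D:\FF_Q\to\ZZ_{\ge0}$, and its
\emph{weight} is $|D|=\sum_vD(v)$. Two divisors are \emph{equivalent} if they
have the same weight and are congruent modulo $p$. Define
$$(D,D')=\sum_{v,v'\in\FF_Q}\ \sum_{\ell\in\PP}
D(v)D'(v')\,b(\ell)\,\ell(v,v')^N\ \in\FF_p .$$

\begin{definition}
The algebra $R_\zeta$ has a basis $X^D$ over $\CC$ indexed by equivalence classes
of divisors, with product
$$X^DX^{D'}=\zeta^{N(D,D')}X^{D+D'}.$$
The group $\Gamma=\FF_Q^\times\rtimes\Gal(\FF_Q/\FF_p)$ acts on it by permuting
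$\FF_Q$.
\end{definition}

\begin{theorem}\label{margolisthm}
For every Steenrod structure and every root $\zeta$ there is an isomorphism of
weight graded rings
$$K_0(\aU^{c+}_{\aM_s})\otimes_{t=\zeta}\CC\cong R_\zeta^\Gamma.$$
When $m=1$ it sends $E$ to $(1-\zeta)^{-1}\sum_vX_v$, where $X_v$ is the basis
element of the point $v$.
\end{theorem}

The case $b=0$, $m=1$ is the second theorem of the introduction. The proof
occupies Section \ref{margolisproof}.

\subsection{The Conjecture}

Each weight space of $U^+$ is free of rank one, whether or not divided powers
are included. So \eqref{conjeq} predicts that $K_0(\aD_n)\cong\OO_\aA$ for all
$n$.

\begin{theorem}\label{conjthm}
Take the standard Steenrod structure and let $\aA\ne\FF_p$.
\begin{enumerate}
\item If $p=2$ and $\aA=\aM_1$ then $K_0(\aU^{c+}_\aA)$ is the polynomial ring
$\OO_\aA[E]$.
\item In every other case $K_0(\aD_n)\not\cong\OO_\aA$, for $n=1$ or for $n=3$.
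\item If $\aU^{c+}_\aA$ and $\aU^{c+}_{\aA'}$ are equivalent as monoidal
triangulated categories then $\aA=\aA'$.
\end{enumerate}
\end{theorem}

For a proof see Section \ref{conjproof}.

\begin{remark}
In case (1) the ring isomorphism \eqref{conjeq} holds for the form of $U^+$
without divided powers. It fails for Lusztig's form, in which $E^2$ becomes
zero. For $p=2$ and $\aA=\aM_1$ only the parity of $a$ matters. The odd
structures give the differential of \cite{KQ}, which categorifies the small
quantum group. Together with Theorem \ref{margolisthm} this accounts for all
Steenrod structures and all $\aM_s$.
\end{remark}

One might try to repair \eqref{conjeq} by using the triangulated subcategory
generated by the shifts of the $\NH_n$, without adding summands. This
subcategory is dense, so its Grothendieck ring is the image of $\OO_\aA[E]$ in
$K_0(\aU^{c+}_\aA)$ \cite[\S2]{Th2}.

\begin{theorem}\label{cellthm}
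Take the standard Steenrod structure. If $\aA$ contains exactly one of the $d_s$
then $\OO_\aA[E]\to K_0(\aU^{c+}_\aA)$ is injective. If $\aA$ contains at least
two of them and satisfies $(*)$, then this map is not injective in weight $p^h$.
\end{theorem}

The proof is in Section \ref{cellproof}.

\section{Proofs}\label{proofsec}

In this section we supply the arguments postponed above. Unless another field is
specified, $k=\FF_p$.

\subsection{Proof of Lemma \ref{thomlemma}}\label{thomproof}

\begin{proof}
Let $L=\aP_2u$ be a Thom module of class $c$, and let $\Omega$ be $\aP_2$ with
all $\ell\in\PP$ inverted. The derivations $d_1,d_2$ form a basis of the vector
fields on $\Omega$, since their determinant $(x_1x_2^p-x_2x_1^p)^p$ is a unit.
Their actions define a connection on $\Omega\otimes L$. Its curvature and
$p$-curvature vanish because $[d_1,d_2]=d_1^p=d_2^p=0$.

By Cartier's theorem \cite[Theorem 5.1]{Ka}, such a module is extended from the
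module of its horizontal sections over the ring $\Omega^p$ of $p$th powers. That
ring is factorial, so there is a horizontal generator $fu$ with
$f\in\Omega^\times$. The unit $f$ is a monomial in the forms $\ell$. After
multiplying $c$ by integer powers of the series $1+\ell^{p-1}$, we may therefore
assume that $d_1u=d_2u=0$.

Write $d_su=\omega u$. The polynomial $\omega$ is killed by $d_1$ and $d_2$, so
it is a $p$th power. Its degree $p^s-1$ is prime to $p$, so $\omega=0$. Thus the
common kernel of all the $d_s$ on $L$ is $\aP_2^pu$. This is a module over the
quotient of $\aA_p$ by the $d_s$. Under the identification of that quotient with
$\aA_p$, and of $\aP_2^p$ with $\aP_2$, it is again a Thom module. Hence $c$ is
the $p$th power of a class. Repeating the argument produces the $p$-adic
expansion of $a$.

For uniqueness, suppose that the product is $1$ and $a\neq0$. Taking $p$th roots,
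we may assume that $a\not\equiv0$ modulo $p$. The logarithmic derivative of the
product is then non-zero, because the polynomials $1+\ell^{p-1}$ are square-free
and pairwise coprime. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{classthm}}\label{classproof}

\begin{proof}
Fix a Steenrod structure. It restricts to the usual action on
$\aP_2\subset\NH_2$, which commutes with the transposition. The subspace
$\aP_2\sigma$ consists of the elements $\alpha\in\NH_2$ with
$\alpha f=\sigma(f)\alpha$ for all $f\in\aP_2$. By the Cartan formula it is
stable under $\aA_p$, so it is a Thom module. Lemma \ref{thomlemma} supplies the
function $a$, and $\sigma^2=1$ gives $a(\sigma\ell)=-a(\ell)$.

The relation $(x_1-x_2)\delta_1=1-\sigma$ determines $\hat P\delta_1$, because
$\NH_2$ is free over $\aP_2$. Every $\NH_n$ is generated by copies of $\NH_1$
and $\NH_2$, so $a$ determines the structure.

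The involution $\sigma$ has $\lfloor p/2\rfloor$ orbits of size two on $\PP$,
and $a$ vanishes at its fixed points. This gives the rank, and shows that every
$a$ comes from some $b$. Given $b$, let $C_n$ be the class of $L_n=\aP_nu$ and
give $\NH_n$ the action described in Section \ref{nilheckesec}. It is the usual
action on $\aP_n$. As above $\hat P\sigma_i=c\,\sigma_i$ for some power series
$c$. Applying $\hat P$ to $u\cdot\sigma_i=-u$ gives
$$c=\sigma_i(C_n)/C_n=C(x_{i+1},x_i)/C(x_i,x_{i+1}).$$
This is the required formula. It involves only $x_i$ and $x_{i+1}$, so the
inclusions of nilHecke algebras are $\aA_p$ linear. For $a=0$ it gives
$\hat P\delta_1=(1+(x_1-x_2)^{p-1})^{-1}\delta_1$, which is the action of
\cite{BC}.

Finally, a graded monoidal automorphism of $\aU^+$ rescales $x$ and $\delta_1$
by mutually inverse elements of $\FF_p^\times$. It fixes $\sigma$ and each
$\ell^{p-1}$, so it preserves $a$.
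\end{proof}

\subsection{Proof of Lemma \ref{linelemma}}\label{lineproof}

For a finitely generated module $V$ define
$$\tr_0V=(1-t^m)\dim_tV\in\ZZ[t^{\pm1}],\qquad
\tr_1V=\sum t^j\in\ZZ[t]/(t^{me}-1),$$
where the sum runs over the composition factors $B[w^{-1}]\{j\}$ of
$V[w^{-1}]$. The first is the graded Euler characteristic of the derived fibre
at the origin.

\begin{proof}
Since $H$ is connected, every non-zero module contains a non-zero homogeneous
invariant vector. Such a vector generates a quotient of a shift of $B$. By the
noetherian property $V$ has a finite filtration by shifts of $B$ and $k$. This
proves the generation statement. It also shows that the composition factors of
$V[w^{-1}]$ have the stated form. The index $j$ is well defined modulo $me$,
because the invariants of $B[w^{-1}]$ are $k[w^{\pm e}]$. Both traces are
additive, and multiplicative for the derived tensor product.

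The Grothendieck group of finitely generated modules is thus generated by
$\lambda$ and $\eta$. The sequence $0\to B\{me\}\to B\to B/w^e\to0$ gives
$$(1+t^m+\dots+t^{m(e-1)})\eta=0.$$
There are no further relations, since $\tr_0\lambda=1$, $\tr_0\eta=0$ and
$\tr_1\eta=t^m-1$. Projective modules are free, and
$[B\#H]=\dim_tH\cdot\lambda$. This proves (1).

In (2) we have $d_s\eps^l=l\eps^{l+p^s-1}$. The monomials $\eps^l\in B$ with
$l\equiv-1\pmod p$ therefore generate a free $H$ submodule of finite
codimension. In particular some positive power $f$ of $\eps^m$ lies in the image
of $d_s^{p-1}$. Multiplication by $f$ on $B$ then factors through a shift of
$B\#H$. So $B$ is a summand of $B/f$ in $\aS(B)$.
\end{proof}

\subsection{Proof of Proposition \ref{genprop}}\label{genproof}

\begin{lemma}\label{nilplemma}
Let $H$ act on $R=k[y]$, $|y|=1$, with $H^+y\subset(y^p)$. Suppose that the
augmentation ideal $H^+$ lies in degrees at least $c$, where $3c\ge2p$. Then
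$k\in\inp{R/y^p}$ in the bounded derived category of modules.
\end{lemma}

\begin{proof}
The action of $H$ on $R/y^p$ is trivial, so multiplication by $y$ is a module
map $(R/y^p)\{1\}\to R/y^p$. Its kernel is $k\{p\}$ and its cokernel is $k$. Its
cone is therefore the fibre of a map $\beta:k\to k\{p\}[2]$.

If a module $V$ is free over $R$ then $\Ext^*_{R\#H}(V,k)=\Ext^*_H(V/yV,k)$.
Applying this to $0\to yR\to R\to k\to0$ gives an exact sequence
$$\Ext^3_H(k\{1\},k\{2p\})\to\Ext^4_{R\#H}(k,k\{2p\})\to\Ext^4_H(k,k\{2p\}).$$
The bar resolution shows that $\Ext^i_H(k,k\{j\})=0$ for $j<ic$. So both outer
terms vanish and $\beta^2=0$. Hence $k$ is a summand of the fibre of $\beta^2$,
which is an extension of two shifts of the fibre of $\beta$.
\end{proof}

\begin{proof}[Proof of the proposition]
The lemma applies to $\aA$ acting on $k[x]$, with $c=p-1$ for odd $p$, and with
$c=3$ for $p=2$ and $P^1\notin\aA$. The action of $\aA$ on $k[x^{p^i}]$ factors
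through the quotient Hopf algebra dual to the algebra of $p^i$th powers in the
dual of $\aA$. After its degrees are divided by $p^i$, this quotient satisfies
the same hypotheses. Inflating to $\aA$ and extending scalars to $k[x]$ gives
$$k[x]/x^{p^i}\in\inp{k[x]/x^{p^{i+1}}}\qquad(i\ge0).$$
Since $x^{p^h}$ is invariant, $k[x]/x^{p^h}\in\inp{k[x]}$. Therefore
$k\in\inp{k[x]}$, and $\aD_1=\aS(k[x])$ by Lemma \ref{linelemma}.

Taking external products gives $k\in\inp{\aP_n}$ in $\aS(\aP_n)$. When
$\aA=\aM_s$, Lemma \ref{linelemma}(2) also gives $\aP_n\in\inp{k}$.

It remains to compare $L_n$ and $\aP_n$. The action of $\aA$ on $L_n$ depends
only on $b$ modulo a power of $p$. So, up to shift, both $L_n$ and its inverse
are tensor products of ideals $(\ell)$ generated by linear forms. Each such
ideal is extended from $xk[x]\in\inp{k[x]}$ along $x\mapsto\ell$. The
subcategory $\inp{\aP_n}$ is closed under tensor products, so it contains
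$L_n^{\pm1}$. Tensoring $L_n^{-1}\in\inp{\aP_n}$ with $L_n$ gives
$\aP_n\in\inp{L_n}$. Thus $\inp{L_n}=\inp{\aP_n}$ in $\aS(\aP_n)$. Restriction
to $\Sym_n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{margolisthm}}\label{margolisproof}

We keep the notation of Section \ref{margolissec} and put $d=d_s$. Until the
last step the ground field is $k=\FF_Q$. Set
$$K(A)=K_0(\aS(A))\otimes_{t=\zeta}\CC,\qquad
K_c(A)=K_0(\aS_0(A))\otimes_{t=\zeta}\CC.$$
Then $K(A)$ is a ring and $K_c(A)$ is a module over it. Restriction to $k$
defines a map $\chi:K_c(A)\to\CC$ which is multiplicative for external products.
By Proposition \ref{genprop} we must compute $K_c(\Sym_n)$.

\subsubsection*{Step 1: The line}
Let $B=k[\eps^m]$ with $d\eps=\eps^Q$. By Lemma \ref{linelemma}, with $e=p$,
$$(\tr_0,\tr_1):K_c(B)=K(B)\to\CC\times\CC$$
is a ring isomorphism. The idempotent $(0,1)$ is
$\pi=\lambda-\kappa/(1-\zeta^m)$.

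The free submodule of finite codimension found in Section \ref{lineproof} is
generated by the $\eps^l$ with $l\equiv N\pmod M$. If $l_0$ is the least such
exponent, then $\chi(\lambda)$ is the value at $\zeta$ of the polynomial
$$\frac1{1-t^m}-\frac{1-t^{pN}}{1-t^N}\cdot\frac{t^{l_0}}{1-t^M}.$$
Consequently
\begin{equation}\label{chieq}
\chi(\pi)=\frac{N/m}{1-\zeta^{-N}}\ne0.
\end{equation}

\subsubsection*{Step 2: Invariant variables}
The following is a version of the Frobenius argument which shows that Nil groups
in characteristic $p$ are torsion, compare \cite{We}.

\begin{lemma}\label{nillemma}
Let $z$ be an invariant variable of degree divisible by $M$. Restriction along
$\iota:A\to A[z]$ is an isomorphism $K_c(A[z])\to K_c(A)$. Its inverse is
restriction along any homomorphism of module algebras $A[z]\to A$ which is the
identity on $A$.
\end{lemma}

\begin{proof}
Each such homomorphism gives a section of $\iota_*$. So it is enough to show
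that $\rho_*\iota_*$ is the identity, where $\rho(z)=0$.

Let $V$ be a module in $\aS_0(A[z])$, and write $z'$ for the action of $z$ on
$V$. Multiplication by $z$ is a natural transformation which vanishes on $k$, so
it is nilpotent on every object of $\aS_0(A[z])$. Choose a power $j$ of $p$ such
that $z'^j=0$ in this category.

Consider $V'=\iota^*\iota_*V=k[z]\otimes V$. The injective maps $z^j$ and
$(z-z')^j=z^j-z'^j$ into $V'$ are equal in $\widetilde\aS(A[z])$. Their
cokernels are therefore isomorphic there. The first cokernel is filtered by $j$
shifts of $\rho_*\iota_*V$, and the second by $j$ shifts of $V$. All the shifts
are multiples of $M$. Hence $j[\rho_*\iota_*V]=j[V]$ in $K_c(A[z])$.
\end{proof}

\subsubsection*{Step 3: Localization}
We regard $\Spec\Sym_n$ as the space of monic polynomials
$F(T)=\prod_i(T-x_i)$. Call a divisor $r$ \emph{reduced} if $r(0)=0$,
$|r|\le n$, and all values of $r$ are less than $p$. Let $m_r$ be the order of
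its stabilizer in $\FF_Q^\times$, and let $j=\lfloor(n-|r|)/M\rfloor$. Put
$$B_r=k[\eps^{m_r},z_1,\dots,z_j],\qquad |z_i|=iM,\qquad dz_i=0,$$
omitting the first generator when $r=0$. Define $\phi_r:\Sym_n\to B_r$ by
$$F(T)\mapsto T^{n-|r|-jM}\prod_v(T-v\eps)^{r(v)}\cdot
\big(T^{jM}+z_1T^{(j-1)M}+\dots+z_j\big).$$
This map is finite, since the right side equals $T^n$ only at the origin. To see
that it commutes with $d$, write the last factor as $\prod_i(T^m-y_i^m)^p$ with
$dy_i=y_i^Q$. Then every root $x$ satisfies $dx=x^Q$, and the $z_i$ are $p$th
powers.

Let $Z_r\subset\Spec\Sym_n$ be the image of $\Spec B_r$. It depends only on the
$\FF_Q^\times$ orbit of $r$. Fix a set $\mathcal R$ of representatives for the
orbits of reduced divisors.

\begin{lemma}\label{loclemma}
There are classes $\gamma_r\in K(B_r)$ such that
$1=\sum_{r\in\mathcal R}\phi_{r*}\gamma_r$ in $K(\Sym_n)$.
\end{lemma}

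\begin{proof}
Let $W$ be the common zero set of the homogeneous invariants of $\Sym_n$ whose
degree is not divisible by $M$. For such an invariant $f$ and any module $V$,
$$(1-\zeta^{|f|})[V]=[V/fV]-\zeta^{|f|}[\ker(f:V\to V)].$$
Finitely many such $f$ define $W$. So $K(\Sym_n)$ is spanned by modules
supported on $W$.

We claim that $W\subset\bigcup_rZ_r$. Let $F$ be a geometric point of $W$. The
$p$th powers of the elementary symmetric polynomials $e_i$ are invariant, so
$e_i(F)=0$ unless $m$ divides $i$. Thus the multiset of roots of $F$ is $\mu$
invariant.

Let $\theta$ be the Euler derivation, which multiplies a homogeneous polynomial
by its degree. Suppose that $\theta$ and $d$ were linearly independent at $F$.
Choose polynomials $f,g$ over $\bar k$, vanishing at $F$, with $df(F)=1$,
$dg(F)=0$ and $\theta g(F)=1$. Then $G=d^{p-1}(f^{p-1}g)$ is invariant. In the
Leibniz expansion of $\theta G(F)$, each of the $p$ factors must be
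differentiated exactly once, and $g$ must receive $\theta$. So
$\theta G(F)=(p-1)!\ne0$. Some homogeneous component of $G$ of degree prime to
$p$ is then non-zero at $F$, contrary to $F\in W$.

Hence $\alpha\theta+\beta d$ vanishes at $F$ for some
$(\alpha,\beta)\ne(0,0)$. Applying it to $F(T)$ gives
$$\sum_i\frac{\alpha x_i+\beta x_i^Q}{T-x_i}=0.$$
Every root whose multiplicity is prime to $p$ therefore satisfies
$\alpha x+\beta x^Q=0$. The non-zero roots of this kind lie in a single coset
$\eps\FF_Q^\times$. Their multiplicities modulo $p$ define a reduced divisor
$r$, and $F\in Z_r$. This proves the claim.

The ideals $\ker\phi_r$ are stable under $d$. So a module supported on $W$ has a
finite filtration whose quotients are each killed by one of them. The map
$\phi_0$ is surjective, so a module killed by $\ker\phi_0$ is a module over
$B_0$.

Now let $r\ne0$. For $l\ge1$ the power sum $\sum_ix_i^l$ maps to
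$\hat r(l)\eps^l$, where $\hat r(l)=\sum_vr(v)v^l$. The function $\hat r$ is
periodic modulo $N$. By Fourier inversion on $\FF_Q^\times$, the greatest common
divisor of the $l$ with $\hat r(l)\ne0$ is $m_r$. Let $f$ be the $p$th power of
a product of finitely many of these power sums whose degrees have greatest
common divisor $m_r$. The image of $\Sym_n[f^{-1}]$ contains $\eps^{\pm m_r}$.
By division of polynomials it contains the $z_i$. So
$\Sym_n[f^{-1}]\to B_r[f^{-1}]$ is surjective.

If $V$ is killed by $\ker\phi_r$, it follows that $V\to B_r\otimes_{\Sym_n}V$
becomes an isomorphism when $f$ is inverted. Its kernel and cokernel are
supported on the image of $\{\eps=0\}$, which lies in $Z_0$. We conclude that
$K(\Sym_n)=\sum_r\phi_{r*}K(B_r)$.
\end{proof}

By the projection formula, every $\alpha\in K_c(\Sym_n)$ equals
$\sum_r\phi_{r*}(\gamma_r\cdot\phi_r^*\alpha)$. Lemmas \ref{linelemma} and
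\ref{nillemma} show that $K_c(B_r)$ is spanned by $[k]$ and, when $r\ne0$, by
$[k[\eps^{m_r}]]$. Therefore
\begin{equation}\label{uppereq}
\dim K_c(\Sym_n)\le|\mathcal R|.
\end{equation}

\subsubsection*{Step 4: A basis}
For a divisor $D$ of weight $n$, define $\psi_D:\Sym_n\to B$ by
$F(T)\mapsto\prod_v(T-v\eps)^{D(v)}$. Put
$$\pi_D=\psi_{D*}(\pi)/\chi(\pi)\in K_c(\Sym_n),\qquad
\tau_D=\tr_1\circ\,\psi_D^*:K(\Sym_n)\to\CC .$$
Then $\chi(\pi_D)=1$, and $\gamma\cdot\pi_D=\tau_D(\gamma)\pi_D$ for all
$\gamma\in K(\Sym_n)$ by the projection formula. So $\pi_D$ is a non-zero
eigenvector with character $\tau_D$.

Rescaling $\eps$ shows that $\pi_{gD}=\pi_D$ for $g\in\FF_Q^\times$. Let $r$ be
the reduced divisor congruent to $D$ on $\FF_Q^\times$. The map $\psi_D$ factors
as
$$\Sym_n\xrightarrow{\ \phi_r\ }B_r\subset B[z_1,\dots,z_j]\to B,$$
where the last map sends each $z_i$ to a multiple of $\eps^{iM}$. By Lemma
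\ref{nillemma}, $\pi_D$ depends only on $r$ and $n$, that is, on the equivalence
class of $D$. Write $\pi_r$ and $\tau_r$ for the class and character of the
divisor which is $r$ on $\FF_Q^\times$ and $n-|r|$ at zero.

The characters $\tau_r$, $r\in\mathcal R$, are distinct. To see this, let
$r\ne0$ and $r'\ne r$. The image of $\{\eps\ne0\}$ under the map defining
$\tau_r$ does not meet $Z_{r'}$, as one sees from the multiplicities of the
non-zero roots modulo $p$. So $\tau_r$ vanishes on $\phi_{r'*}K(B_{r'})$. Lemma
\ref{loclemma} now gives $\tau_r(\phi_{r*}\gamma_r)=1$, which separates $\tau_r$
from $\tau_{r'}$ when $r'\ne0$. The character $\tau_0$ is the Euler
characteristic of the derived fibre at the origin. It is separated from $\tau_r$
by the class of $B_0$, since the Koszul resolution gives
$$\tau_0[\phi_{0*}B_0]=\prod_{i\le n,\ M\nmid i}(1-\zeta^i)\ne0 .$$

The $\pi_r$ are therefore linearly independent. By \eqref{uppereq} they form a
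basis, and
\begin{equation}\label{isoeq}
\pi_D\mapsto\frac1N\sum_{g\in\FF_Q^\times}X^{gD}
\end{equation}
is a linear isomorphism from $\bigoplus_nK_c(\Sym_n)$ onto the $\FF_Q^\times$
invariants of $R_\zeta$.

\subsubsection*{Step 5: Products}
For $g\in\FF_Q^\times$ let $\iota_g:B\otimes B\to B$ be given by
$\eps_1\mapsto\eps$ and $\eps_2\mapsto g\eps$. We claim that
\begin{equation}\label{prodeq}
\pi\boxtimes\pi=\frac{\chi(\pi)}{N}\sum_g\iota_{g*}\pi .
\end{equation}
The polynomial $f=(\eps_1\eps_2)^{pN}(\eps_1^{-N}-\eps_2^{-N})$ is invariant,
because $d\eps_i^{-N}=1$, and $\zeta^{|f|}=\zeta^{-N}\ne1$. So the unit of
$K(B\otimes B)$ is a multiple of $[(B\otimes B)/f]$. This module is filtered by
modules on the two axes and on the lines $\iota_g$. The class $\pi\boxtimes\pi$
pulls back to zero on each axis, since $\tr_0\pi=0$, and to $\pi^2=\pi$ on each
line $\iota_g$. By the projection formula it is a linear combination of the
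$\iota_{g*}\pi$.

Rescaling $\eps_2$ fixes $\pi\boxtimes\pi$ and permutes the $\iota_g$
transitively. After averaging we may take all the coefficients to be equal.
Applying $\chi$ then gives \eqref{prodeq}.

The pullback of $J$ along $\iota_g\circ(\psi_D\otimes\psi_{D'})$ is a module
$Bu$ with $du=c\,\eps^Nu$, where $c=(D,gD')$. The vector $\eps^{Nc}u$ is
invariant, so this module has $\tr_1=\zeta^{Nc}$. Proposition \ref{moritaprop}
and \eqref{prodeq} give
$$\pi_D*\pi_{D'}=\frac1N\sum_g\zeta^{N(D,gD')}\pi_{D+gD'}.$$
Hence \eqref{isoeq} is a ring isomorphism. When $m=1$ we have
$E=\pi+\kappa/(1-\zeta)$, and \eqref{chieq} gives the stated image of $E$.

\subsubsection*{Step 6: Descent}
Extension of scalars from $\FF_p$ to $\FF_Q$ is monoidal, and both extension and
restriction of scalars preserve $\aS_0$. On Grothendieck groups their two
composites are multiplication by $s$ and the sum of the Galois conjugates. So
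the complexified Grothendieck ring over $\FF_p$ is the ring of Galois invariants
of the one over $\FF_Q$. The Galois group permutes the classes $\pi_D$ through
its action on divisors. This proves the theorem.\qed

\subsection{Proof of Theorem \ref{conjthm}}\label{conjproof}

\begin{proof}
(1) Here $\OO_\aA=\ZZ$, and $\NH_n$ is an ordinary differential graded algebra
with $dx_i=x_i^2$ and $d\delta_i=(x_i+x_{i+1})\delta_i$. Filter it by the number
of divided differences. The associated graded complex is the sum of the modules
$\aP_n\delta_w$, where $d\delta_w=(\sum_ic_ix_i)\delta_w$ for some
$c_i\in\FF_2$.

The complex $k[x]u$ with $du=cxu$ is acyclic if $c=1$, and has cohomology $ku$
if $c=0$. By the K\"unneth formula, $\aP_n\delta_w$ is either acyclic or has one
dimensional cohomology in degree $-\mathrm{length}(w)$. So $H^i(\NH_n)=0$ for
$i>0$ and $\dim H^0(\NH_n)\le1$. The module $\aP_n$ is not acyclic, so
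$H^0(\NH_n)=k$.

For a differential graded algebra with no cohomology in positive degrees, the
Grothendieck group of compact modules is that of the finitely generated
projective modules over $H^0$ \cite[Theorems 4.3.2 and 5.3.1]{Bo}. Thus
$K_0(\aD_n)$ is infinite cyclic on $E^n$.

(2) If $(*)$ holds, Theorem \ref{onethm} shows that $K_0(\aD_1)$ has larger rank
than $\OO_\aA$. Otherwise $p=2$ and $\aA$ contains some $\aM_s$ with $s\ge2$.
The invariants $\aP_3'$ of the cyclic permutations form a summand of $\aP_3$, so
both modules lie in $\aD_3$.

Restrict to $\aM_s$, extend scalars to $\FF_Q$ and take $\zeta=-1$. Let $D$ be a
sum of three distinct points. We obtain two $\ZZ[t^{\pm1}]$ linear maps $\chi$
and $\tau_D$ from $K_0(\aD_3)$ to $\CC$. After inverting $\eps$, the module
$\psi_D^*\aP_3$ is a sum of six copies of $k[\eps^{\pm1}]$, one for each
ordering of the points. The cyclic group permutes these freely. Hence
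$$\tau_D(\aP_3)=6,\qquad\tau_D(\aP_3')=2.$$
The cohomology of $k[x]$ for $d_s$ has the basis $1,x^2,\dots,x^{Q-2}$, of size
$\nu=Q/2$. Counting triples and their cyclic orbits gives
$$\chi(\aP_3)=\nu^3,\qquad\chi(\aP_3')=(\nu^3+2\nu)/3.$$
The determinant of these four values is $4\nu\ne0$. So $K_0(\aD_3)$ is not a
cyclic module.

(3) Suppose that $V*V'\cong k$, and denote weight components by subscripts. Then
$V_0*V_0'\cong k$ and $V_n*V'_0=0$ for $n>0$, so $V=V_0$. Thus $\aD_0$ is the
thick subcategory generated by the invertible objects. An equivalence preserves
it and induces a ring isomorphism $\OO_\aA\cong\OO_{\aA'}$.

Write $\dim_t\aA=\prod_i\Phi_i^{\nu_i}$ as a product of cyclotomic polynomials,
so that
$$\OO_\aA\otimes\QQ=\prod_i\QQ[t]/(\Phi_i^{\nu_i}).$$
Two distinct cyclotomic polynomials define isomorphic fields only if they are
$\Phi_i$ and $\Phi_{2i}$ with $i$ odd. For odd $i$, equation \eqref{dimeq} gives
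$\nu_i=\nu_{2i}$ when $p$ is odd, and $\nu_i=0$ when $p=2$. So the ring
determines every $\nu_i$. The same reasoning applies in the grading of
\cite{BC}, where the graded dimension is an even polynomial in $q$.

For $j,s\ge1$ we have
$$\nu_{p^j(p^s-1)}=\#\{i: s\text{ divides }i\text{ and }n_i\ge j\}.$$
Descending induction on $s$ recovers each $n_s$, and hence $\aA$.
\end{proof}

\subsection{Proof of Theorem \ref{cellthm}}\label{cellproof}

\begin{proof}
Put $e=p^h$. Suppose first that $n_s=h$ is the only non-zero term, and let
$Q=p^s$ and $N=Q-1$. Then $e$ divides $Q$. The coaction is
$x^l\mapsto x^l(1+\xi_sx^N)^l$, so the monomials with $l\equiv-1\pmod e$
generate a free $\aA$ submodule of finite codimension. The quotient has graded
dimension
$$f(t)=\frac1{1-t}-\frac{1-t^{eN}}{1-t^N}\cdot\frac{t^{e-1}}{1-t^e}.$$
Restriction to $\aA$ therefore defines a map $K_0(\aD_n)\to\OO_\aA$ which sends
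$E^n$ to $f^n$. The roots $\zeta$ of $\dim_t\aA$ are simple. At such a root
$f(\zeta)$ is $1/(1-\zeta)$ if $\zeta^e\ne1$, and $Q/(1-\zeta)$ if $\zeta^e=1$.
So $f$ is not a zero divisor, which proves injectivity.

Now suppose that $(*)$ holds and that $\aA$ contains $\nu\ge2$ of the
differentials, among them $d_s$ and $d_{s'}$ with $s<s'$. A primitive $p$th root
of unity $\zeta$ is a root of $\dim_t\aA$ of multiplicity $\nu$. Tensor all
Grothendieck groups with the local ring $\CC[t]_{(t-\zeta)}$, which is flat over
$\ZZ[t^{\pm1}]$. It suffices to prove that $(t-\zeta)^{\nu-1}E^e=0$.

By Lemma \ref{linelemma}, the class $\pi=\lambda-\kappa/(1-t)$ in $K_0(\aD_1)$
is killed by $t-\zeta$. Every finitely generated module $V$ over $k[x]\#\aA$
satisfies
\begin{equation}\label{veq}
[V]=\dim_tV\cdot\kappa+(\tr_1V)(\zeta)\cdot\pi,
\end{equation}
as one checks on $k[x]$ and $k$. Since $E=\pi+\kappa/(1-t)$, it is enough to
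show that $(t-\zeta)^{\nu-1}$ kills the class $\kappa^e=[k]$ of $K_0(\aD_e)$.

Let $I$ be an indecomposable graded summand of $k[x^{\pm1}]\#\aA$. As
$k[x^{\pm1}]$ is a graded field, $I$ is injective as well as projective, so its
socle is a shift of $k[x^{\pm1}]$. Its invariants therefore have rank one over
$k[z^{\pm1}]$, where $z=x^e$. It is also projective over the graded local ring
$k[z^{\pm1}]\otimes\aA$, so it is free of rank one over this ring. Shift $I$ so
that a generator lies in degree zero. Let $V$ be the $k[x]\#\aA$ submodule
generated by this element. Then $V[x^{-1}]=I$, and $V$ contains
$k[z]\otimes\aA$ with finite codimension.

We claim that $(\tr_1V)(\zeta)=0$. This number can be computed after restriction
to $\aM_s$. The element $\partial=d_{s'}-x^{p^{s'}-p^s}d_s$ commutes with $x$
and $d_s$, and $\partial^p=0$. The subalgebra generated by $x^{\pm1}$, $d_s$ and
$d_{s'}$ is
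$$(k[x^{\pm1}]\#\aM_s)\otimes k[\partial]/(\partial^p),$$
and $I$ is projective over it. So $I$ is filtered by the shifts of
$I/\partial I$ through $i(p^{s'}-1)$, for $0\le i<p$. The claim follows since
$\sum_i\zeta^{-i}=0$.

Finally, restrict along the map $\Sym_e\to k[x]$ given by
$F(T)\mapsto(T-x)^e=T^e-z$. This sends $\aS(k[x])$ into $\aD_e$. Indeed, after a
linear change of variables the quotient $k[x]$ of $\aP_e$ is
$k[x]\boxtimes k\boxtimes\dots\boxtimes k$, which lies in $\inp{\aP_e}$.
Equation \eqref{veq} gives $[V]=\dim_tV\cdot[k]$ in $K_0(\aD_e)$. On the other
hand the map factors through $k[z]$, and $k[z]\otimes\aA$ vanishes in
$\aS(\Sym_e)$. So $V$ is isomorphic there to a finite dimensional quotient, and
$$[V]=\Big(\dim_tV-\frac{\dim_t\aA}{1-t^e}\Big)[k].$$
Thus $[k]$ is killed by $\dim_t\aA/(1-t^e)$, which is a unit multiple of
$(t-\zeta)^{\nu-1}$.
\end{proof}

\begin{thebibliography}{BSS}

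\bibitem[AM]{AM} J.~F. Adams and H.~R. Margolis, \emph{Sub-Hopf-algebras of the
Steenrod algebra}, Proc. Cambridge Philos. Soc. 76 (1974), 45--52.

\bibitem[BC]{BC} A.~Beliakova and B.~Cooper, \emph{Steenrod structures on
categorified quantum groups}, Fund. Math. 241 (2018), 179--207. Section numbers
refer to arXiv:1304.7152v1.

\bibitem[Bo]{Bo} M.~V. Bondarko, \emph{Weight structures vs. $t$-structures;
weight filtrations, spectral sequences, and complexes (for motives and in
general)}, J. K-Theory 6 (2010), 387--504.

\bibitem[BSS]{BSS} C.~Broto, L.~Smith and R.~Stong, \emph{Thom modules and
pseudoreflection groups}, J. Pure Appl. Algebra 60 (1989), 1--20.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[EQ]{EQ} B.~Elias and Y.~Qi, \emph{An approach to categorification of
some small quantum groups II}, Adv. Math. 288 (2016), 81--151.

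\bibitem[GL]{GL} J.~Grlj and A.~D. Lauda, \emph{Action of the Witt algebra on
categorified quantum groups}, arXiv:2507.01877.

\bibitem[Ha]{Ha} D.~Handel, \emph{Thom modules}, J. Pure Appl. Algebra 36
(1985), 237--252.

\bibitem[Ka]{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy
theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[KV]{KV} B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories
d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987), 225--228.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at
a root of unity: the first steps}, J. Knot Theory Ramifications 25 (2016),
1640006.

\bibitem[KL]{KL} M.~Khovanov and A.~D. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[KQ]{KQ} M.~Khovanov and Y.~Qi, \emph{An approach to categorification of
some small quantum groups}, Quantum Topol. 6 (2015), 185--311.

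\bibitem[Ki]{Ki} N.~Kitchloo, \emph{Cohomology operations and the nil-Hecke
algebra}, preprint, 2013.

\bibitem[Ma]{Ma} H.~R. Margolis, \emph{Spectra and the Steenrod algebra},
North-Holland, 1983.

\bibitem[Mi]{Mi} J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of
Math. 67 (1958), 150--171.

\bibitem[Qi1]{Qi1} Y.~Qi, \emph{Hopfological algebra}, Compos. Math. 150 (2014),
1--45.

\bibitem[Qi2]{Qi2} Y.~Qi, \emph{Stable cellularity in hopfological algebra},
arXiv:2609.28295.

\bibitem[Ro]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Th1]{Th1} R.~W. Thomason, \emph{Une formule de Lefschetz en
K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992), 447--462.

\bibitem[Th2]{Th2} R.~W. Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem[We]{We} C.~Weibel, \emph{Mayer--Vietoris sequences and module
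structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981, 466--493.

\end{thebibliography}

\end{document}
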